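\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shO}{\mathcal{O}}

\begin{document}

\title{On inseparable endomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic $p$ we construct a normal projective
rational surface with ample canonical divisor which has a
non-polarized endomorphism of irrational dynamical degree. Its nef
cone is spanned by two irrational eigenclasses. We also show that,
for an integer $t>2\sqrt p$, the larger root of $T^2-tT+p$ is the
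dynamical degree of an endomorphism of degree $p$ whose two nef
eigenclasses have positive canonical degree if and only if
$t\geq p+1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a surjective endomorphism of degree $\delta$ of a normal
projective surface $X$ over an algebraically closed field. Its
dynamical degree $\lambda_+$ is the spectral radius of $f^*$ on
$N^1(X)_\RR$. We assume that $\lambda_+^2>\delta$, so that $f$ is not
polarized. Then there are nef classes $L_+$ and $L_-$ of square zero
which are eigenvectors of $f^*$ with eigenvalues $\lambda_+$ and
$\lambda_-=\delta/\lambda_+$. We are concerned with the following
question.

\smallskip
\emph{Suppose that $K_X\cdot L_+>0$ and $K_X\cdot L_->0$, which holds
for instance if $K_X$ is ample. Does $\lambda_+$ have to be an
integer?}
\smallskip

For separable $f$ the hypothesis is never fulfilled. Indeed,
$K_X-f^*K_X$ is then effective, which gives
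\begin{equation}\label{separable}
(1-\lambda_+)\,K_X\cdot L_-\geq 0 .
\end{equation}
The effectivity of the ramification divisor is also a basic tool in
Nakayama's classification of surfaces with endomorphisms, both in
characteristic zero \cite{nakayamanormal} and in the separable case
\cite{nakayamaseparable}. Composing with a Frobenius endomorphism does
not change the eigenclasses.

In positive characteristic the hypothesis is fulfilled by partial
Frobenius maps, for example on a product of two curves of genus at
least two, or on a Hilbert modular surface at a split prime. For these
maps we have $\lambda_+=\delta$ and $\lambda_-=1$.

In this paper we show that the answer is negative in every positive
characteristic $p$. The simplest examples are the plane maps
$$ (x,y)\longmapsto \Big(y,\; x^q+\frac{a}{y^m}\Big),\qquad a^{q-1}=-1, $$
where $q$ is a power of $p$ and $m\geq q+2$ is prime to $p$. Such a map
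becomes a finite endomorphism of a normal surface of Picard number two
with ample canonical divisor, and $\lambda_\pm$ are the roots of
$T^2-mT+q$ (Corollary \ref{ample}). For endomorphisms of degree $p$ we
prove the inequality $\lambda_++\lambda_-\geq p+1$, and we show that
every integer in this range occurs (Corollary \ref{spectrum}).

The construction imitates the singularity confinement of the
birational map of Hietarinta and Viallet \cite{hv}. This was turned
into an automorphism of a rational surface by Takenawa \cite{takenawa},
and extended to maps with poles of higher order by Bedford and Kim
\cite{bedfordkim}. The new point is that the cancellation of poles
which makes these constructions work survives when $x$ is replaced by
$x^q$, while the canonical degree of the eigenclasses becomes positive.

We should be clear about the scope of the paper. The question above is
a natural one, but we know of no place where it is stated as a
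problem. It is related to the question of Keel
\cite[Question 0.9]{keel} whether a line bundle on a smooth projective
surface over $\overline{\FF}_p$ which has positive degree on every
curve is ample. We do not answer Keel's question, see Remark
\ref{borderline}.

\section{Main results}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Let $K$ be a function field in two variables and let
$\varphi:K\to K$ be a $k$-homomorphism such that $K$ is purely
inseparable over $\varphi(K)$. A valuation extends uniquely to a
purely inseparable extension. Hence $v\mapsto v\circ\varphi$ is a
bijection on the set of divisorial valuations of $K$, taken up to a
positive factor.

\begin{lemma}\label{criterion}
Let $X$ be a normal projective surface with function field $K$.
Suppose that this bijection maps the set of prime divisors of $X$ onto
itself. Then $\varphi$ is induced by a finite morphism $f:X\to X$.
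\end{lemma}

\begin{proof}
Let $X'\to X$ be the normalization of $X$ in the field extension
$\varphi$. This is a finite morphism, and $X'$ is a normal projective
model of $K$. Its prime divisors are the valuations $v$ for which
$v\circ\varphi$ is a prime divisor of $X$. So $X$ and $X'$ have the
same prime divisors.

Let $Z$ be the normalized graph of the birational map between them. A
curve on $Z$ is contracted by one projection if and only if it is
contracted by the other one, and no curve is contracted by both.
Therefore both projections are finite and birational, hence
isomorphisms.
\end{proof}

We fix a power $q>1$ of $p$, an element $a\in k^\times$ with $a^q=-a$,
and a monic polynomial $g\in\FF_q[T]$ of degree $m\geq1$. For a root
$\alpha\in k$ of $g$ let $e_\alpha$ be its multiplicity. Then
$\alpha^q$ is a root of the same multiplicity. We assume that
\begin{equation}\label{assumption}
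p\nmid e_\alpha\quad\text{and}\quad e_\alpha(m-q)\geq q
\quad\text{for all roots }\alpha .
\end{equation}
In particular $m\geq q+1$. Let $K=k(x,y)$ and define
$$ \varphi(x)=y,\qquad \varphi(y)=x^q+\frac{a}{g(y)} .$$
Then $\varphi(K)=k(x^q,y)$, so the extension is purely inseparable of
degree $q$. The elements $y_n=\varphi^n(x)$ satisfy
$$ y_0=x,\qquad y_1=y,\qquad y_{n+1}=y_{n-1}^q+\frac{a}{g(y_n)} .$$

\begin{lemma}\label{orbit}
Let $\alpha$ be a root of $g$, put $e=e_\alpha$, and let $v$ be the
order of vanishing along the curve $y=\alpha$ in $\PP^1\times\PP^1$.
Put $v_i=v\circ\varphi^i$. Then
$$ v_1(x-\alpha)=1,\quad v_1(y)=-e,\qquad
   v_2(x)=-e,\quad v_2(y-\alpha^q)=q ,$$
and $v_3$ is $q$ times the order of vanishing along the curve
$x=\alpha^q$.
\end{lemma}

\begin{proof}
We compute in $k(x)((y-\alpha))$. Put $u=g(y)$, so that $v(u)=e$. Then
$y_2=x^q+a/u$ has order $-e$. Hence $y_3=y^q+\epsilon$, where
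$\epsilon=a/g(y_2)$ has order $em>q$. This gives
$v(y_3-\alpha^q)=q$ and proves the statements about $v_1$ and $v_2$.
Note that the leading coefficients of $u$ and of $\epsilon$ belong to
$k$.

Write $g(T)=(T-\alpha^q)^eh(T)$. Since $g$ has coefficients in $\FF_q$,
we have $g(y^q)=u^q$, and therefore
$$ \frac{g(y_3)}{u^q}
 =\Big(1+\frac{\epsilon}{(y-\alpha)^q}\Big)^{e}\,
   \frac{h(y^q+\epsilon)}{h(y^q)}=1+\eta .$$
Here $v(\eta)=em-q$, and the leading coefficient of $\eta$ belongs to
$k$. Because of $a^q=-a$ the two poles in $y_4$ cancel, and we get
$$ y_4=x^{q^2}-\frac{a}{u^q}+\frac{a}{u^q(1+\eta)}
      =x^{q^2}-\frac{a\,\eta}{u^q(1+\eta)} .$$
The last term has order $em-q-eq\geq0$ by \eqref{assumption}, and its
residue is a constant. So the residue of $y_4=\varphi^3(y)$ is
transcendental over $k$, while $v_3(x-\alpha^q)=q$. Thus the center of
$v_3$ is the curve $x=\alpha^q$, and the last statement follows.
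\end{proof}

Since $e$ and $q$ are coprime, both $v_1$ and $v_2$ have value group
$\mathbb{Z}$. Their centers are the points $(\alpha,\infty)$ and
$(\infty,\alpha^q)$. Let
$$\pi:X\longrightarrow\PP^1\times\PP^1$$
be the birational morphism whose exceptional curves are exactly the
curves $E_1^\alpha$ and $E_2^\alpha$ given by these valuations, for all
roots $\alpha$.

To construct $X$ we blow up points until all these curves appear, and
then we contract the other exceptional curves. Any set of exceptional
curves of a birational morphism of smooth projective surfaces can be
contracted to a normal projective surface with rational singularities,
and this surface is $\QQ$-factorial, see \cite[Theorem 2.3]{artin} and
\cite[Proposition 17.1 and Theorem 27.1]{lipman}.

We denote by $E_0^\alpha$, $E_3^\alpha$, $A$ and $B$ the strict
transforms of the curves $y=\alpha$, $x=\alpha^q$, $x=\infty$ and
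$y=\infty$.

\begin{proposition}\label{morphism}
The homomorphism $\varphi$ is induced by a finite, purely inseparable
endomorphism $f$ of $X$ of degree $q$. We have
$$ f^*E_1^\alpha=E_0^\alpha,\quad f^*E_2^\alpha=E_1^\alpha,\quad
   f^*E_3^\alpha=qE_2^\alpha,\quad f^*A=B,\quad f^*B=qA .$$
The divisor of the form $dx\wedge dy$ on $X$ is
$$ K_X=-2A-2B+(q-1)\sum_\alpha(e_\alpha+1)E_2^\alpha .$$
\end{proposition}

\begin{proof}
Let $U\subset\PP^1$ be the complement of the roots of $g$. The function
$1/g$ is regular on $U$. So $\varphi$ defines a finite bijective
morphism $\PP^1\times U\to U\times\PP^1$. It maps the curves on
$\PP^1\times\PP^1$ different from the $E_0^\alpha$ bijectively onto the
curves different from the $E_3^\alpha$.

By Lemma \ref{orbit} the remaining prime divisors of $X$ are mapped
according to
$$E_0^\alpha\mapsto E_1^\alpha\mapsto E_2^\alpha\mapsto E_3^\alpha,$$
with ramification indices $1$, $1$ and $q$. Hence Lemma
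\ref{criterion} applies, and the first three formulas hold. The other
two are read off from the definition of $\varphi$.

It remains to find the order of $dx\wedge dy$ along the exceptional
curves. Put $w=y-a/g(x)$, so that $\varphi(w)=x^q$. The map
$E_0^\alpha\to E_1^\alpha$ has degree $q$, since its ramification
index is one. Therefore the residue of $w$ generates the function
field of $E_1^\alpha$. As $x-\alpha$ is a uniformizer there, the form
$dx\wedge dy=dx\wedge dw$ has order zero along $E_1^\alpha$.

The map $E_2^\alpha\to E_3^\alpha$ has degree one, so the residue of
$y_2=\varphi(y)$ generates the function field of $E_2^\alpha$. Along
this curve $x$ has order $-e_\alpha$, which is prime to $p$. Hence
$dx\wedge dy_2$ has order $-(e_\alpha+1)$. On the other hand
$$ dx\wedge dy_2=-a\,\frac{g'(y)}{g(y)^2}\,dx\wedge dy ,$$
and $g'(y)/g(y)^2$ has order $-q(e_\alpha+1)$. So $dx\wedge dy$ has
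order $(q-1)(e_\alpha+1)$.
\end{proof}

Since $m\geq q+1>2\sqrt q$, the polynomial $T^2-mT+q$ has two real
roots $\lambda_+>\sqrt q>\lambda_->0$. If they are rational, then they
are positive integers with product $q$, so their sum is at most $q+1$.
Hence they are irrational for $m\geq q+2$.

\begin{proposition}\label{eigenclasses}
There are nef classes $L_+,L_-\in N^1(X)_\RR$ with
$$ f^*L_\pm=\lambda_\pm L_\pm,\qquad
   L_\pm^2=L_\pm\cdot A=L_\pm\cdot B=0,\qquad K_X\cdot L_\pm>0 .$$
All other eigenvalues of $f^*$ have absolute value $\sqrt q$. In
particular, the dynamical degree of $f$ is $\lambda_+$.
\end{proposition}

\begin{proof}
Put $E_i=\sum_\alpha e_\alpha E_i^\alpha$, and let $F$ and $G$ be the
classes of the fibers of $x$ and of $y$. We pull back the poles of $x$
and $y$ and the zeros of $g(x)$ and $g(y)$ to $X$. By Lemma
\ref{orbit} this gives
$$ F=A+E_2,\quad G=B+E_1,\quad mF=E_3+E_1,\quad mG=E_0+qE_2 .$$
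We have $F^2=G^2=0$ and $F\cdot G=1$. The classes $E_1$ and $E_2$ are
orthogonal to $F$, to $G$ and to each other.

The map $f^*$ multiplies intersection numbers by $q$. So
$E_1^2=qE_2^2$, and
$$ q(m+E_1^2)=q\,E_3\cdot B=f^*E_3\cdot f^*B
  =q^2E_2\cdot A=-qE_1^2 .$$
It follows that $E_1^2=-m/2$ and $E_2^2=-m/(2q)$. Now consider
$$ M=E_3-E_1=mF-2E_1,\qquad N=E_0-qE_2=mG-2qE_2 .$$
These classes are orthogonal to $A$ and $B$, and
$$ M^2=-2m,\qquad M\cdot N=m^2,\qquad N^2=-2qm .$$
By Proposition \ref{morphism} we have $f^*M=-N$ and
$f^*G=qA+E_0=qF+N$. Therefore
$$ f^*N=m(qF+N)-2qE_1=qM+mN .$$

We put $L_\pm=qM+\lambda_\pm N$. Then $f^*L_\pm=\lambda_\pm L_\pm$ and
$$ L_\pm^2=-2qm(\lambda_\pm^2-m\lambda_\pm+q)=0,\qquad
   L_\pm\cdot F=m\lambda_\pm>0 .$$
By the Hodge index theorem we get $L_+\cdot L_->0$, and
$L_\pm\cdot H>0$ for an ample class $H$. Moreover the orthogonal
complement $W$ of $L_+$ and $L_-$ is negative definite. The map
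$f^*/\sqrt q$ is an isometry of $W$, which proves the statement about
the other eigenvalues.

Write $H=c_+L_++c_-L_-+w$ with $w\in W$. Then $c_\pm>0$, and
$$ \lambda_+^{-n}(f^*)^nH\longrightarrow c_+L_+,\qquad
   \lambda_-^{n}(f^*)^{-n}H\longrightarrow c_-L_- .$$
As $f$ is finite and surjective, a class is nef if and only if its
pull-back is nef. Hence $L_+$ and $L_-$ are limits of nef classes, and
so they are nef.

Finally, the exceptional curve $E_2^\alpha$ has negative square, so
$$ E_2^\alpha\cdot L_\pm=-2q\lambda_\pm e_\alpha(E_2^\alpha)^2>0 .$$
The formula for $K_X$ in Proposition \ref{morphism} now shows that
$K_X\cdot L_\pm>0$.
\end{proof}

\begin{corollary}\label{ample}
Let $k=\overline{\FF}_p$ and let $m\geq q+2$ be prime to $p$. Then
$$(x,y)\longmapsto(y,\;x^q+a\,y^{-m})$$
is a finite endomorphism of a normal projective rational surface $Y$
of Picard number two with ample canonical divisor. Its dynamical
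degree is the irrational number
$$\frac{m+\sqrt{m^2-4q}}{2},$$
and the nef cone of $Y$ is spanned by its two irrational eigenclasses.
\end{corollary}

\begin{proof}
The polynomial $g=T^m$ satisfies \eqref{assumption}. The surface $X$
has Picard number four. The curves $A$ and $B$ lie in the negative
definite space $W$, and they span it.

Over $\overline{\FF}_p$ every negative definite configuration of curves
on a normal projective surface can be contracted to a normal
projective surface \cite[Theorem 2.9]{artin}, and every normal surface
is $\QQ$-factorial \cite[Theorem 4.5]{tanaka}. Let $X\to Y$ be the
contraction of $A\cup B$. As $f$ interchanges $A$ and $B$, Lemma
\ref{criterion} applies to $Y$.

Pulling back identifies $N^1(Y)_\RR$ with the plane spanned by $L_+$
and $L_-$. These two classes are nef and have square zero. So they span
the nef cone and also the closed cone of curves. They do not lie on
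rational rays, since their eigenvalues are irrational. We have
$K_Y\cdot L_\pm=K_X\cdot L_\pm>0$, so $K_Y$ is ample by Kleiman's
criterion.
\end{proof}

\begin{remark}
For $p\nmid m$ the quotient $\lambda_+/\lambda_-$ is not an algebraic
unit, because
$$ \frac{\lambda_+}{\lambda_-}+\frac{\lambda_-}{\lambda_+}
   =\frac{m^2}{q}-2 $$
is not an integer. For the composition of an automorphism with a
Frobenius endomorphism the corresponding quotient is a unit. So no
iterate of $f$ is such a composition, not even on another surface
which is related to $X$ by a finite purely inseparable morphism.
\end{remark}

\section{Curves on the examples}

We now look at the orbits of curves under $f$. Rational surfaces in
positive characteristic with curves of unbounded negativity were first
found by Cheng and van Dobben de Bruyn \cite{cheng}. On our surfaces
such curves are obtained by iteration.

\begin{corollary}\label{negative}
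The rational curves $C_n=f^n(E_3^\alpha)$ on $X$ satisfy
$$C_n^2=q^nC_0^2<0 .$$
Hence the self-intersections of their strict transforms on a
resolution of $X$ tend to $-\infty$.
\end{corollary}

\begin{proof}
The curve $C_0$ is one of the two components of a fiber of $x$, so
$C_0^2<0$. On $C_0$ the function $y_0$ is constant and $y_1$ is a
coordinate. The recursion gives
$$ dy_{n+1}=-a\,\frac{g'(y_n)}{g(y_n)^2}\,dy_n ,$$
and $g'\neq0$ by \eqref{assumption}. By induction, $y_n$ restricts for
all $n\geq1$ to a rational function on $C_0$ with non-zero
differential. So the bijective map $C_0\to C_n$ is separable, hence
birational.

It follows that $f^*C_{n+1}=qC_n$, and therefore $C_{n+1}^2=qC_n^2$.
Passing to the strict transform does not increase the
self-intersection.
\end{proof}

\begin{example}
Let $p=q=2$ and $a=1$. The map $(y,\,x^2+y^{-5})$ is defined over
$\FF_2$. It has degree two and dynamical degree $(5+\sqrt{17})/2$. The
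canonical divisor of $X$ is $-2A-2B+6E_2^0$.

For $g=T^3(T+1)$ we get a surface of Picard number six and dynamical
degree $2+\sqrt2$. In this case $\lambda_+/\lambda_-=3+2\sqrt2$ is a
unit. Nevertheless no iterate of $f$ is the composition of an
automorphism of $X$ with a Frobenius endomorphism, as this would
contradict \eqref{separable}.
\end{example}

\begin{remark}\label{borderline}
The only case in which $L_+$ and $L_-$ are rational is $m=q+1$. Then
\eqref{assumption} forces $g$ to have a single root, say $g=T^{q+1}$,
and the eigenvalues are $q$ and $1$, as for a partial Frobenius map.
The recursion is a Frobenius twisted form of the lattice equation
studied in \cite{mx}.

In this case $L_+$ is proportional to an effective class, so it is of
no use for Keel's question. Indeed, for $h=y_0y_1y_2-a$ the recursion
gives
$$ \varphi(h)=y_1y_2^{-q}\,h^q .$$
So the closure $C$ of the divisor of $h$ on the torus $xy\neq0$
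satisfies $f^*C=qC$.
\end{remark}

\section{Endomorphisms of degree $p$}

Is the bound $m\geq q+1$ only a feature of our construction? For
$q=p$ we show that it is necessary. In this section $X$ is an
arbitrary normal projective surface, and Weil divisors are intersected
in the sense of Mumford. The two relations at the beginning of the
next proof are the standard canonical bundle formulas for a purely
inseparable morphism of degree $p$, see \cite{ekedahl}.

\begin{proposition}\label{gap}
Let $f:X\to X$ be a finite purely inseparable morphism of degree $p$.
Let $L$ be a nef class with $f^*L=\lambda L$, where $\lambda^2\neq p$,
and suppose that $K_X\cdot L>0$. Then
$$ \lambda+\frac{p}{\lambda}\geq p+1 .$$
\end{proposition}

\begin{proof}
We may ignore finitely many points of $X$. At the generic point of a
prime divisor, $f$ is given by a finite extension of discrete
valuation rings of degree $p$. This extension has the form
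$\shO\subset\shO[z]$ with $z^p=c\in\shO$. Hence locally
$$ \Omega_X=(f^*\Omega_X/dc)\oplus\shO_X\,dz ,$$
and $dc$ spans a subbundle, since $\Omega_X$ is locally free there.

So the map $f^*\Omega_X\to\Omega_X$ has a line subbundle $\shN$ as its
image, and its kernel is $f^*\shN'$ for a line subbundle
$\shN'\subset\Omega_X$. The rule $(dz)^{\otimes p}\mapsto d(z^p)$ does
not depend on the choice of $z$, and it identifies
$(\Omega_X/\shN)^{\otimes p}$ with $f^*\shN'$. In terms of divisor
classes this means
$$ \shN=f^*(K_X-\shN'),\qquad f^*\shN'=p\,(K_X-\shN) .$$

Put $\mu=p/\lambda$. Then $f^*D\cdot L=\mu\,D\cdot L$ for every Weil
divisor $D$. Write $\kappa$, $n$ and $n'$ for the intersection numbers
of $L$ with $K_X$, $\shN$ and $\shN'$. We get $n=\mu(\kappa-n')$ and
$n'=\lambda(\kappa-n)$, hence
$$ n=\frac{p-\mu}{p-1}\,\kappa,\qquad
   n'=\frac{p-\lambda}{p-1}\,\kappa .$$
Since $\kappa>0$ and $\lambda\neq\mu$, we have $n\neq n'$. So $\shN$
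and $\shN'$ are different subbundles of $\Omega_X$, and the exterior
product shows that $K_X-\shN-\shN'$ is effective. As $L$ is nef,
$$ 0\leq\kappa-n-n'=\frac{\lambda+\mu-p-1}{p-1}\,\kappa ,$$
which is the assertion.
\end{proof}

\begin{corollary}\label{spectrum}
Let $t>2\sqrt p$ be an integer and let $\lambda_+$ be the larger root
of $T^2-tT+p$. Then the following are equivalent.
\begin{enumerate}
\item There is a normal projective surface $X$ over $k$ with an
endomorphism of degree $p$ and dynamical degree $\lambda_+$ such that
$K_X\cdot L_+>0$ and $K_X\cdot L_->0$.
\item There is a rational surface with this property.
\item $t\geq p+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that (1) holds. A surjective endomorphism of a projective
variety is finite. By \eqref{separable} it is not separable, so it is
purely inseparable. Proposition \ref{gap} gives
$t=\lambda_++p/\lambda_+\geq p+1$.

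Suppose that (3) holds, and put $q=p$ and $m=t$. If $p\nmid t$, then
$g=T^t$ satisfies \eqref{assumption}. If $p\mid t$, then $t\geq2p$,
and $g=T^{t-1}(T-1)$ satisfies \eqref{assumption}. In both cases (2)
follows from Propositions \ref{morphism} and \ref{eigenclasses}. The
implication from (2) to (1) is trivial.
\end{proof}

\begin{remark}
We do not know whether there is a \emph{smooth} surface as in
Corollary \ref{ample}. Proposition \ref{gap} also leaves room for
dynamical degrees of higher algebraic degree, and we have not
determined which of them occur.
\end{remark}

\end{document}
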